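# Hörmander's theorem for differential equations driven by Hermite processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Young differential equations driven by Hermite processes of arbitrary orders and Hurst indices. We prove that all finite-dimensional distributions of the solution have $C^\infty$ densities on the set where the parabolic Hörmander condition holds, and that they depend smoothly on the starting point in that set. For bounded smooth coefficients satisfying a uniform Hörmander condition, the densities are Schwartz functions. The condition at the starting point alone gives absolute continuity but, in contrast with the Gaussian case, not smoothness. The proof uses neither a Norris lemma nor moments of the Jacobian of the flow, which may be infinite.

## 1. Introduction

### 1.1. Setting

Fix $\alpha\in(0,1)^n$ and put $\beta_j=(1+\alpha_j)/2$. Let $W$ be an isonormal Gaussian process on $\mathfrak H=L^2(\mathbb R;\mathbb R^n)$, with multiple integrals $I_q$. With $e_1,\dots,e_n$ the standard basis, set
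$$
\mathsf k^j_s(x)=(s-x)_+^{-\beta_j}e_j,\qquad A=\{a\in\mathbb N_0^n:\ a\cdot\alpha<1\},\qquad H_a=1-\tfrac12a\cdot\alpha>\tfrac12 .
$$
The driver $Z=(Z^a)_{a\in A}$ is defined for $t\in\mathbb R$ by $Z^0_t=t$ and
$$
Z^a_t=I_{|a|}\Big(\int_0^t\mathsf k_s^{\otimes a}\,ds\Big),\qquad \mathsf k_s^{\otimes a}=\bigotimes_{j}(\mathsf k^j_s)^{\otimes a_j},\qquad a\ne0 .
$$
Up to normalization, $Z^{qe_j}$ is the Hermite process of order $q$ and Hurst index $1-q\alpha_j/2$. It is fractional Brownian motion for $q=1$ and the Rosenblatt process for $q=2$.

We study the Young equation
$$
dX_t=\sum_{a\in A}V_a(X_t)\,dZ^a_t,\qquad X_0=x\in\mathbb R^d. \tag{1}
$$
Throughout, the vector fields $V_a$ are $C^\infty$, and for each $x$ the solution $X^x$ almost surely does not explode. This holds, for instance, if the fields are affine or belong to $C_b^\infty$ (bounded, with all derivatives bounded).

The field $V_0$ is the drift, and any of the fields may vanish. Taking $\alpha_j=2(1-H_j)/q_j$, we see that (1) includes all equations driven by independent Hermite processes of orders $q_j$ and indices $H_j\in(1/2,1)$. It also includes dependent Hermite processes built on one noise, as in the long-range part of the homogenization limits of [GL].

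For a word $w=a_1\cdots a_r$ in the alphabet $A$, put
$$
H(w)=\sum_iH_{a_i},\qquad V_{[w]}=[V_{a_1},[V_{a_2},\dots,[V_{a_{r-1}},V_{a_r}]\dots]].
$$
Let $\mathcal W$ be the set of nonempty words whose last letter is not $0$. The parabolic Hörmander condition holds exactly on the open set
$$
U=\{y\in\mathbb R^d:\ \operatorname{span}\{V_{[w]}(y):w\in\mathcal W\}=\mathbb R^d\}.
$$

### 1.2. Previous results

For Gaussian drivers the theory is well developed. Baudoin and Hairer [BH] proved Hörmander's theorem for fractional Brownian motion with $H>1/2$. For Gaussian rough paths, Cass and Friz [CF] proved absolute continuity. Smoothness is due to Hairer and Pillai [HP] and to Cass, Hairer, Litterer and Tindel [CHLT]. It rests on a Norris lemma and on integrability of the Jacobian [CLL].

For non-Gaussian Hermite drivers, the best results I know are the following.

* Loosveldt, Nachit and Nourdin [LNN] proved **absolute continuity under ellipticity** for equations driven by independent chaos processes of a common order, including Hermite processes.
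* **Smoothness is known for linear functionals of the driver.** After absolute continuity was proved in [LNNT1], Schwartz finite-dimensional densities were obtained for order two by Loosveldt, Nachit, Nourdin and Tudor [LNNT2]. Moldavskaya treated order three in [M1], and then all orders, together with integrals of deterministic weights, in [M2].

To my knowledge, for no order $q\ge2$ was there a general smoothness theorem for (1), even under uniform ellipticity, or an absolute continuity theorem under a bracket condition.

### 1.3. New results

Fix $0=t_0<t_1<\dots<t_m$ and write $\mathbf X^x=(X^x_{t_1},\dots,X^x_{t_m})$.

**Theorem 1.**

(a) For every $x\in\mathbb R^d$, the restriction to $U^m$ of the law of $\mathbf X^x$ has a $C^\infty$ density $p(x,\cdot)$. The function $p$ is jointly $C^\infty$ on $U\times U^m$.

(b) For every bounded Borel function $f$ on $(\mathbb R^d)^m$, the function $x\mapsto\mathbb Ef(\mathbf X^x)$ is $C^\infty$ on $U$.

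(c) If $x\in U$ and $t>0$, the law of $X^x_t$ is absolutely continuous on all of $\mathbb R^d$.

**Theorem 2.** Suppose that $V_a\in C_b^\infty$ and that, for some $\rho,c>0$,
$$
\max_{w\in\mathcal W,\ H(w)\le\rho}|\theta\cdot V_{[w]}(y)|\ge c \tag{2}
$$
for all $y\in\mathbb R^d$ and all unit vectors $\theta$. Then $\mathbf X^x$ has a Schwartz density. Moreover, the density $p_t(x,\cdot)$ of $X^x_t$ satisfies
$$
\sup_{x,y}|\nabla_y^jp_t(x,y)|\le C_j\,(t\wedge1)^{-\rho(d+j)},\qquad t>0,\ j\ge0. \tag{3}
$$

For a uniformly elliptic equation whose noises have a common index $H$, one can take $\rho=H$. The small-time exponent in (3) is then optimal, as constant fields show by scaling. Constant fields also recover the Schwartz finite-dimensional densities of [LNNT2, M1, M2].

In the Gaussian theorems, Hörmander's condition at the starting point gives a density that is smooth everywhere. That statement is false for every non-Gaussian Hermite process, so the restriction to $U^m$ in Theorem 1(a) cannot be dropped.

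**Proposition 3.** Let $dX=\sin(X)\,dZ^{qe_1}$ with $X_0=\pi/2\in U$, and let $t>0$. If $q\ge2$, the density of $X_t$ is not $C^\infty$ on $\mathbb R$. If $q\ge3$, it is unbounded.

In this example the Jacobian of the flow at $0$ is $\exp(Z_t^{qe_1})$. For $q\ge3$ it has no finite moment of positive order, by (13) below. The Jacobian estimates behind the Gaussian proofs therefore fail for Hermite drivers.

### 1.4. Method

We start from the key idea of [M1]. Differentiating a Hermite variable in a deterministic direction lowers its order and inserts a fractional integral of that direction. Using arbitrarily many directions then gives small-ball bounds of arbitrarily high order for a sum of squares.

We choose directions whose fractional integrals lie in disjoint time blocks, and apply them to the truncated signature of $Z$. Each block yields a determinant of directional derivatives. This determinant is a polynomial with a *deterministic* nonzero leading part. The sum of their squares has as many negative moments as we wish, once there are enough blocks. We then pass to (1) by a Taylor expansion on a time window that shrinks with the Fourier frequency.

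Several ingredients have classical antecedents: conditioning on all but finitely many Gaussian coordinates [DLS], accessibility in control theory [SJ], smoothing by products in nilpotent groups [RS], signature densities [KS, BFO], and approximation on a short final window [FP].

## 2. Preliminaries

Fix $\gamma\in(1/2,\min_aH_a)$, and let $\|z\|_\gamma$ be the Hölder seminorm on $[0,1]$. We write $O(\delta^\infty)$ for a quantity that is $O(\delta^k)$ for every $k$, and use $O(\lambda^{-\infty})$ similarly.

We have $\int\mathsf k^j_s\cdot\mathsf k^j_t\,dx=\mathrm{const}\cdot|s-t|^{-\alpha_j}$. Hypercontractivity and Kolmogorov's criterion therefore show that $\|Z\|_\gamma$ has all moments. For $I=[s,s+\delta]$, a change of variables in the kernels shows that
$$
Z^I_u=\big(\delta^{-H_a}(Z^a_{s+\delta u}-Z^a_s)\big)_{a\in A},\qquad u\in\mathbb R,
$$
has the same law as $Z$. For $I=[s,t]$, define the $\sigma$-field of increments outside $I$ by
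$$
\mathcal G_I=\sigma(Z_u-Z_s,\ u\le s;\ \ Z_u-Z_t,\ u\ge t).
$$

**Signatures.** Fix $L\ge3$. Let $\mathbb T$ be the free associative algebra on generators $E_a$, $a\in A$, modulo words of length greater than $L$. Write $g^w$ for the coefficient of the word $w$ in $g$, and give $\mathbb T$ the corresponding Euclidean norm. The elements with constant term $1$ form a group $\mathbb T_1$, in which inversion is polynomial. We write $\mathrm{Ad}(g)b=gbg^{-1}$.

Let $\mathfrak g\subset\mathbb T$ be the Lie algebra generated by the $E_a$. Let $\mathfrak n$ be its ideal generated by the $E_a$ with $a\ne0$. Equivalently, $\mathfrak n$ consists of the elements of $\mathfrak g$ with zero $E_0$-coefficient. Put $\nu=\dim\mathfrak n$. The brackets $E_{[w]}$, $w\in\mathcal W$, lie in $\mathfrak n$.

The signature $S_I(z)\in\mathbb T_1$ of a $\gamma$-Hölder path $z$ is given by
$$
S_I(z)^{a_1\cdots a_r}=\int_{u_1<\dots<u_r\text{ in }I}dz^{a_1}_{u_1}\cdots dz^{a_r}_{u_r}.
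$$

We use the following standard facts of Young calculus [FV, Chapters 6–11].

**(Y1)** Signatures lie in $\exp\mathfrak g$ and multiply under concatenation of paths. Reversing a path inverts its signature. On $[0,1]$, a coefficient of length $r$ is bounded by $C\|z\|_\gamma^r$.

**(Y2)** Suppose $V_a\in C_b^\infty$ and $\|z\|_\gamma\le1$. Every solution of the equation driven by $z$ on $[0,1]$ has oscillation at most $C\|z\|_\gamma$. The time-one map $\Phi$ is a diffeomorphism with $\|\nabla^j\Phi\|_\infty\le C_j$ for $j\ge1$, and
$$
\Big|\Phi(x)-\sum_{\operatorname{len}(w)\le L}S_{[0,1]}(z)^w\,V_w\mathrm{id}(x)\Big|\le C\|z\|_\gamma^{L+1}.
$$
Here $V_w=V_{a_1}\cdots V_{a_r}$ is a product of differential operators, and the empty word contributes $x$. The constants do not depend on $x$ or $z$. The map $\Phi^{-1}$ is the time-one map of the reversed path.

**Localization.** For $I=[s,t]$, let $\Phi_I$ be the flow map of (1) across $I$. It is a diffeomorphism between random open sets and is determined by the increments of $Z$ in $I$. A function of $\Phi_I(y)$ is taken to be zero where $\Phi_I(y)$ is undefined.

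If $I$ has length $\delta\le1$, put
$$
\Omega_I=\{\|Z^I\|_\gamma\le\delta^{-1/4}\},\qquad\text{so that}\quad\mathbb P(\Omega_I^c)=O(\delta^\infty). \tag{4}
$$
After rescaling $I$ to $[0,1]$, the driver becomes $z=(\delta^{H_a}Z^{I,a})_a$. On $\Omega_I$ it satisfies $\|z\|_\gamma\le\delta^{1/4}$.

Given a compact set $K$, choose fields $\widetilde V_a\in C_c^\infty$ equal to $V_a$ on a neighbourhood of $K$. On $\Omega_I$, every $\widetilde V$-trajectory over $I$ has oscillation at most $C\delta^{1/4}$. Hence, for $\delta$ below a deterministic threshold, on $\Omega_I$ the $V$-trajectories and $\widetilde V$-trajectories that start or end in $K$ coincide. This follows from forward and backward uniqueness.

## 3. Directions that act locally in time

For $\varphi\in C_c^\infty(\mathbb R;\mathbb R^n)$ and a locally $\gamma$-Hölder path $z$ in $\mathbb R^A$ with $z_0=0$, define
$$
(T_\varphi z)^a_t=\sum_{a'\le a}\binom a{a'}\int_0^t\varphi(s)^{a-a'}\,dz^{a'}_s .
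$$
The binomial theorem gives $T_\varphi T_\psi=T_{\varphi+\psi}$. On any interval where $\varphi=0$, the paths $z$ and $T_\varphi z$ have the same increments.

**Lemma 4.** Let $\psi_1,\dots,\psi_D\in C_c^\infty(\mathbb R;\mathbb R^n)$ be linearly independent, and put $\varphi_v=\sum_lv_l\psi_l$. There are a nondegenerate centred Gaussian vector $\zeta\in\mathbb R^D$ and a process $Z'$ independent of $\zeta$ such that
$$
Z=T_{\varphi_\zeta}Z'.
$$
Moreover, $\|Z'\|_\gamma$ has all moments.

*Proof.* For $\varphi\in C_c^\infty(\mathbb R;\mathbb R^n)$, define $h_\varphi$ by
$$
h_\varphi^j(x)=\frac{\sin\pi\beta_j}{\pi}\int_{-\infty}^x(x-u)^{\beta_j-1}\varphi_j'(u)\,du .
$$
This function is bounded and vanishes near $-\infty$. It is $O(x^{\beta_j-2})$ at $+\infty$, because $\int\varphi_j'=0$. So $h_\varphi\in\mathfrak H$. The identity $\int_u^s(s-x)^{-\beta}(x-u)^{\beta-1}dx=\pi/\sin\pi\beta$ gives
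$$
\int\mathsf k^j_s(x)\cdot h_\varphi(x)\,dx=\varphi_j(s),\qquad s\in\mathbb R. \tag{5}
$$

Under the Cameron–Martin shift $W\mapsto W+h$, a multiple integral $I_q(f)$ becomes a sum over all subsets of its $q$ variables. In each term, the variables of the subset are integrated against $h$ and the others remain in the multiple integral. By (5) and Fubini's theorem,
$$
Z^a_t(W+h_\varphi)=\sum_{a'\le a}\binom a{a'}I_{|a'|}\Big(\int_0^t\varphi(s)^{a-a'}\mathsf k_s^{\otimes a'}ds\Big).
$$
Each multiple integral on the right equals $\int_0^t\varphi^{a-a'}dZ^{a'}$. Indeed, the Riemann sums converge to the former in $L^2$ and to the latter pathwise. Thus
$$
Z(W+h_\varphi)=T_\varphi Z(W)\quad\text{a.s.} \tag{6}
$$

By (5), the vectors $h_l=h_{\psi_l}$ are linearly independent. Let $\Gamma$ be their Gram matrix and put $\zeta=\Gamma^{-1}(W(h_l))_l$. Let $W'$ be the restriction of $W$ to the orthogonal complement of the $h_l$. Then $W'$ and $\zeta$ are independent, and $Z=G(W',\zeta)$ for a measurable map $G$.

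The shift by $h_{\varphi_v}$ fixes $W'$ and sends $\zeta$ to $\zeta+v$. By (6), the map $G'(W',u)=T_{-\varphi_u}G(W',u)$ satisfies $G'(W',\zeta+v)=G'(W',\zeta)$ a.s., for each $v$. By Fubini's theorem, $G'(W',\cdot)$ is almost surely constant almost everywhere. Hence $Z'=T_{-\varphi_\zeta}Z$ is a.s. a function of $W'$.

Finally, Young's inequality bounds $\|Z'\|_\gamma$ by a polynomial in $|\zeta|$ and $\|Z\|_\gamma$. ∎

## 4. Nondegeneracy of the signature

### 4.1. One block

For $y\in\mathbb R^n$ put $E(y)=\sum_{a\in A}y^aE_a$. A *control* is a function $\varphi\in C_c^\infty((0,\tau);\mathbb R^n)$, together with its duration $\tau>0$. Let $\sigma=\sigma^\varphi$ solve
$$
\dot\sigma_s=\sigma_sE(\varphi(s)),\qquad\sigma_0=1 .
$$
Then $\sigma_\tau$ is the signature of the smooth path $(\int_0^\cdot\varphi^a\,ds)_{a\in A}$.

**Lemma 5.** For every $\tau>0$ there is a control $\varphi$ of duration $\tau$ such that the linear map $\psi\mapsto(\partial_\psi\sigma^\varphi_\tau)(\sigma_\tau^\varphi)^{-1}$, defined on $C_c^\infty((0,\tau);\mathbb R^n)$, has range $\mathfrak n$.

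*Proof.* Variation of constants gives
$$
(\partial_\psi\sigma_\tau)\sigma_\tau^{-1}=\sum_j\int_0^\tau\psi_j(s)\,\mathrm{Ad}(\sigma_s)\,\partial_jE(\varphi(s))\,ds .
$$
The range is therefore
$$
R(\varphi)=\operatorname{span}\{\mathrm{Ad}(\sigma_s)\partial_jE(\varphi(s)):\ 0\le s\le\tau,\ 1\le j\le n\}\subset\mathfrak n .
$$
Let $\mathfrak r$ be the sum of these spaces over all controls of all durations. For a concatenation of controls,
$$
R(\varphi*\widetilde\varphi)=R(\varphi)+\mathrm{Ad}(\sigma^\varphi_\tau)R(\widetilde\varphi).
$$
This has two consequences. First, every $\mathrm{Ad}(\sigma^\varphi_\tau)$ preserves $\mathfrak r$. Second, if $\varphi$ maximizes $\dim R(\varphi)$, then $\mathrm{Ad}(\sigma^\varphi_\tau)\mathfrak r\subset R(\varphi)$, so $R(\varphi)=\mathfrak r$ by dimension.

Approximate the constant function $y$ on $(0,\tau)$ boundedly and pointwise by controls. In the limit, $\mathrm{Ad}(e^{\tau E(y)})$ preserves $\mathfrak r$. Differentiating at $\tau=0$ gives $[E(y),\mathfrak r]\subset\mathfrak r$ for all $y$. Comparing coefficients of monomials in $y$ gives $[E_a,\mathfrak r]\subset\mathfrak r$ for all $a$. So $\mathfrak r$ is an ideal of $\mathfrak g$.

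Next take uniformly bounded controls that attain the value $y$ and whose durations tend to $0$. In the limit, $\partial_jE(y)\in\mathfrak r$. Comparing coefficients gives $E_a\in\mathfrak r$ for all $a\ne0$. Thus $\mathfrak r=\mathfrak n$, and the lemma holds for some duration.

Stretching time by a factor $r$ applies to $R(\varphi)$ the automorphism $E_a\mapsto rE_a$, which preserves $\mathfrak n$. So the lemma holds for every duration. ∎

We now use a different grading, in which $E_a$ has degree $|a|$. Fix a homogeneous basis of $\mathfrak n$. Its degrees $d_1,\dots,d_\nu$ are all at least $1$. Put
$$
\kappa=\sum_{i=1}^\nu(d_i-1).
$$
Since $L\ge3$, the element $[E_{e_1},[E_{e_1},E_0]]$ is nonzero of degree $2$, so $\kappa\ge1$. Determinants of $\nu$-tuples in $\mathfrak n$ are taken in this basis.

**Lemma 6.** For every compact interval $I$ of positive length there are linearly independent $\psi_1,\dots,\psi_{\nu+1}\in C_c^\infty(\operatorname{int}I;\mathbb R^n)$ with the following property. Let $z$ be any $\gamma$-Hölder path with $z^0_t=t$, and put
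$$
g(v)=S_I(T_{\varphi_v}z),\qquad J(v)=\det\big((\partial_{v_l}g)\,g^{-1}\big)_{1\le l\le\nu},\qquad v\in\mathbb R^{\nu+1}.
$$
Then $J$ is a polynomial of degree exactly $\kappa$, and its top homogeneous part $J^\circ$ does not depend on $z$. Consequently, for every $c>0$ there is a constant $C$, independent of $z$, such that
$$
\int_{\{|J|\le\varepsilon\}}e^{-c|v|^2}dv\le C\varepsilon^{1/\kappa},\qquad\varepsilon>0. \tag{7}
$$

*Proof.* The map $g$ is polynomial with values in $\exp\mathfrak g$, and its $E_0$-coefficient is constant. So $(\partial_{v_l}g)g^{-1}\in\mathfrak n$, and $J$ is a well-defined polynomial.

Translate the control $\varphi$ of Lemma 5 to $I$. Choose $\psi_1,\dots,\psi_\nu$ that the linear map of that lemma sends to a basis of $\mathfrak n$. Choose $\psi_{\nu+1}$ so that the family is linearly independent and its span contains $\varphi$. Let $g^\circ(v)$ be the signature on $I$ of $(\int\varphi_v^a\,ds)_a$, and let $J^\circ$ be the corresponding determinant. Then $J^\circ(v)\ne0$ when $\varphi_v=\varphi$.

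Let $\Delta_r$ be the automorphism $E_a\mapsto r^{|a|}E_a$. Then $\Delta_r^{-1}g(rv)$ is the signature of the path with components
$$
\sum_{a'\le a}\binom a{a'}r^{-|a'|}\int\varphi_v^{a-a'}dz^{a'} .
$$
It is a polynomial in $(v,1/r)$, and at $1/r=0$ it equals $g^\circ(v)$. The determinant associated with $v\mapsto\Delta_r^{-1}g(rv)$ is $r^{\nu-\sum d_i}J(rv)$. Hence
$$
r^{-\kappa}J(rv)\longrightarrow J^\circ(v)\qquad(r\to\infty)
$$
for every $v$. This proves the assertion about the degree and the top part.

For (7), we use an elementary bound. If a polynomial $P$ in one variable has degree $\kappa$ and leading coefficient $c_0$, then
$$
\operatorname{Leb}\{|P|\le\varepsilon\}\le2\kappa\,(\varepsilon/|c_0|)^{1/\kappa}. \tag{8}
$$
Indeed, every point of this set is within $(\varepsilon/|c_0|)^{1/\kappa}$ of a complex root.

Fix a unit vector $e$ with $J^\circ(e)\ne0$. On every line parallel to $e$, the polynomial $J$ has degree $\kappa$ and leading coefficient $J^\circ(e)$. Apply (8) on each such line and integrate over $e^\perp$. ∎

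### 4.2. Many blocks

For $b\in\mathfrak n$, define the vector field $\partial_b$ by $\partial_bF(g)=DF(g)[bg]$. It is a linear vector field on $\mathbb T$, tangent to $\mathbb T_1$.

**Proposition 7.** Let $\mathbf g$ be either $S_{[0,1]}(Z)$ or its inverse. Let $\mu$ be a regular conditional law of $\mathbf g$ given $\mathcal G_{[0,1]}$. For each $b\in\mathfrak n$ and $k\ge0$ there is an integrable random variable $R$ such that, almost surely,
$$
\Big|\int\partial_b^kF\,d\mu\Big|\le R\,\|F\|_\infty\qquad\text{for all }F\in C_c^\infty(\mathbb T_1).
$$

*Proof.* **Step 1: negative moments.** Fix an integer $N>8k\kappa$ and split $[0,1]$ into $N$ equal intervals. On each interval take the $\nu+1$ functions of Lemma 6. Apply Lemma 4 to all these functions together, and let $\varrho$ be the density of $\zeta=(\zeta_1,\dots,\zeta_N)$. All the functions are supported in $(0,1)$, so $\mathcal G_{[0,1]}\subset\sigma(Z')$.

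Because the blocks have disjoint interiors,
$$
S(v):=S_{[0,1]}(T_{\varphi_v}Z')=g_1(v_1)\cdots g_N(v_N),
$$
where $g_i$ is the signature on the $i$-th block. Also $S(\zeta)=S_{[0,1]}(Z)$. Let $J_i$ be the determinant associated with $g_i$, and put
$$
Q(v)=\sum_{i=1}^NJ_i(v_i)^2 .
$$
We have $\varrho(v)\le C\prod_ie^{-c|v_i|^2}$. By (7),
$$
\mathbb P\big(Q(\zeta)\le\varepsilon^2\mid Z'\big)\le C\prod_{i=1}^N\int_{\{|J_i|\le\varepsilon\}}e^{-c|v_i|^2}dv_i\le C\varepsilon^{N/\kappa},
$$
with deterministic constants. Since $N/(2\kappa)>4k$,
$$
\mathbb E\big[Q(\zeta)^{-4k}\mid Z'\big]\le C. \tag{9}
$$

**Step 2: lifting $\partial_b$.** Call a polynomial in $v$ *tame* if its degree has a deterministic bound and its coefficients are $\sigma(Z')$-measurable with all moments. By (Y1) and Lemma 4, the $g_i$ and their inverses are tame.

If $\mathbf g$ is the signature, put $g(v)=S(v)$ and $B(v)=b$. Otherwise put $g(v)=S(v)^{-1}$ and $B(v)=-\mathrm{Ad}(S(v))b$. In both cases $B$ is tame and $\mathfrak n$-valued. We have
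$$
(\partial_{v_{i,l}}S)S^{-1}=\mathrm{Ad}(g_1\cdots g_{i-1})\big[(\partial_{v_{i,l}}g_i)g_i^{-1}\big].
$$
Apply Cramer's rule to the vector $\mathrm{Ad}(g_1\cdots g_{i-1})^{-1}B\in\mathfrak n$. It gives a vector field $\mathcal Y_i$ in the variables $v$, with tame coefficients, such that $(\mathcal Y_iS)S^{-1}=J_iB$.

Then $\mathcal Y=\sum_iJ_i\mathcal Y_i$ satisfies $(\mathcal YS)S^{-1}=QB$. In both cases this says $\mathcal Yg=Q\,bg$, and therefore
$$
\mathcal Y(F\circ g)=Q\cdot(\partial_bF)\circ g .
$$

**Step 3: integration by parts.** For $0\le j<k$ and tame $P$,
$$
\int(\partial_bF)(g)\,\frac{P}{Q^{2j}}\,\varrho\,dv
=-\int F(g)\operatorname{div}\Big(\frac{P\varrho\,\mathcal Y}{Q^{2j+1}}\Big)dv
=\int F(g)\,\frac{P'}{Q^{2j+2}}\,\varrho\,dv,
$$
where
$$
P'=(2j+1)P\,\mathcal YQ-Q\big(\operatorname{div}(P\mathcal Y)+P\,\mathcal Y\log\varrho\big)
$$
is tame. To justify this, integrate $\mathcal Y(F\circ g)\,P(Q+\varepsilon)^{-2j-1}\varrho$ by parts and let $\varepsilon\downarrow0$. Dominated convergence applies, by (9) and the Cauchy–Schwarz inequality.

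After $k$ steps we obtain a tame $P_k$, independent of $F$, with
$$
\mathbb E[\partial_b^kF(\mathbf g)\mid Z']=\mathbb E[F(\mathbf g)P_k(\zeta)Q(\zeta)^{-2k}\mid Z'] .
$$
By (9), $R=\mathbb E[|P_k(\zeta)|Q(\zeta)^{-2k}\mid\mathcal G_{[0,1]}]$ is integrable. Conditioning on $\mathcal G_{[0,1]}$ gives the required bound for each fixed $F$. A countable family that is dense in the $C^k$ norm gives it for all $F$ simultaneously. ∎

## 5. Fourier decay from a short window

**Proposition 8.** Let $V_a$ and $\chi$ belong to $C_b^\infty$, and let $\Theta$ be a set of unit vectors. Suppose (2) holds for all $\theta\in\Theta$ and $y\in\operatorname{supp}\chi$. Let $I$ be an interval of length $\delta\le1$, let $\Psi$ be $\Phi_I$ or $\Phi_I^{-1}$, and let $Y$ be a $\mathcal G_I$-measurable random point. Then, for all $k\ge1$, $\lambda\ge1$ and $\theta\in\Theta$,
$$
\mathbb E\Big|\mathbb E\big[\chi(\Psi(Y))e^{i\lambda\theta\cdot\Psi(Y)}\mid\mathcal G_I\big]\Big|\le C_k\big((\lambda\delta^\rho)^{-k}+\lambda\delta^k\big). \tag{10}
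$$
The constant is independent of $I,Y,\lambda,\theta$. It depends on $\chi$ only through bounds on $\chi$ and its derivatives.

*Proof.* We may assume that $\delta$ is smaller than a fixed constant, since otherwise (10) is trivial.

**Step 1: Taylor expansion.** Take $L\ge\max(4k,2\rho)$. Every word with $H(w)\le\rho$ then has length at most $L$. Let $\mathbf g$ be $S_{[0,1]}(Z^I)$ if $\Psi=\Phi_I$, and its inverse otherwise. Define a linear map $P_x:\mathbb T\to\mathbb R^d$ by
$$
P_x(g)=\sum_{\operatorname{len}(w)\le L}\delta^{H(w)}g^w\,V_w\mathrm{id}(x).
$$
On $\Omega_I$, (Y2) gives $\sup_x|\Psi(x)-P_x(\mathbf g)|\le C\delta^k$.

Fix $\omega_0\in C_c^\infty(\mathbb T)$ equal to $1$ on the unit ball, and put $\omega(g)=\omega_0(\delta^{1/4}g)$. Since $\mathbf g$ has all moments, $\mathbb P(\omega(\mathbf g)\ne1)=O(\delta^\infty)$. Let $\mu$ be the conditional law of $\mathbf g$ given $\mathcal G_I$. Up to an $L^1$ error $C\lambda\delta^k$, the conditional expectation in (10) is the value at $x=Y$ of
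$$
\int u\,e^{i\lambda\theta\cdot P_x}\,d\mu,\qquad u=\omega\cdot(\chi\circ P_x)\in C_c^\infty(\mathbb T_1).
$$
We bound this integral uniformly in $x$.

**Step 2: the phase is nonstationary.** For $g\in\mathbb T_1\cap\operatorname{supp}\omega$ we have $|g|\le C\delta^{-1/4}$. Every letter has $H_a>1/2$, so $|P_x(g)-x|\le C\delta^{1/4}$. Thus either $u\equiv0$, or $x$ is within $C\delta^{1/4}$ of $\operatorname{supp}\chi$. In the second case, for small $\delta$, there is $w\in\mathcal W$ with
$$
H(w)\le\rho,\qquad|\theta\cdot V_{[w]}(x)|\ge c/2 .
$$
Put $b=E_{[w]}$. Every word occurring in $b$ has weight $H(w)$, and $P_x(b)=\delta^{H(w)}V_{[w]}(x)$. On $\mathbb T_1\cap\operatorname{supp}\omega$ we therefore have
$$
\partial_bP_x(g)=P_x(b)+P_x(b(g-1))=\delta^{H(w)}\big(V_{[w]}(x)+O(\delta^{1/4})\big),
$$
$$
\partial_b^jP_x(g)=P_x(b^jg)=O(\delta^{2H(w)-1/4})=O(\delta^{H(w)}),\qquad j\ge2 .
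$$

Put $f=\delta^{-H(w)}\theta\cdot P_x$ and $\Lambda=\lambda\delta^{H(w)}\ge\lambda\delta^\rho$. For small $\delta$, on $\operatorname{supp}u$ we have $|\partial_bf|\ge c/4$ and $|\partial_b^jf|\le C_j$ for $j\ge1$. Because $\partial_b$ is a linear vector field, $\partial_b^j\omega(g)=(\partial_b^j\omega_0)(\delta^{1/4}g)$. It follows that $|\partial_b^ju|\le C_j$ for $j\ge0$.

**Step 3: conclusion.** Iterate $k$ times the identity
$$
ue^{i\Lambda f}=\frac1{i\Lambda}\Big[\partial_b\Big(\frac u{\partial_bf}e^{i\Lambda f}\Big)-\partial_b\Big(\frac u{\partial_bf}\Big)e^{i\Lambda f}\Big].
$$
This gives
$$
ue^{i\Lambda f}=\Lambda^{-k}\sum_{j=0}^k\partial_b^j\big(u_je^{i\Lambda f}\big),\qquad u_j\in C_c^\infty(\mathbb T_1),\quad\|u_j\|_\infty\le C.
$$
Proposition 7 applies to $Z^I$, which has the law of $Z$. Let $R$ be the sum of its random constants over $j\le k$ and over the finitely many possible words $w$. Then $\mathbb ER$ does not depend on $I$, and almost surely
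$$
\sup_x\Big|\int u\,e^{i\lambda\theta\cdot P_x}d\mu\Big|\le CR\,(\lambda\delta^\rho)^{-k}.
$$
Taking expectations proves (10). ∎

We return to general smooth fields. On any compact subset of $U$, condition (2) holds for all unit $\theta$ with some $\rho$ and $c$, by compactness.

**Corollary 9.** Let $\chi\in C_c^\infty(U)$, and suppose (2) holds on $\operatorname{supp}\chi$ with exponent $\rho$. For $0\le s<t$ put $\tau=(t-s)\wedge1$. For every $k$, uniformly in $x,s,t,\xi$,
$$
\mathbb E\Big|\mathbb E\big[\chi(X^x_t)e^{i\xi\cdot X^x_t}\mid\mathcal G_{[s,t]}\big]\Big|\le C_k(1+|\xi|\tau^\rho)^{-k}. \tag{11}
$$
Under the hypotheses of Theorem 2, this holds for all $\chi\in C_b^\infty$, uniformly over translates of $\chi$.

*Proof.* We may assume $\Lambda:=|\xi|\tau^\rho\ge1$. Put $\delta=\tau\Lambda^{-1/(2\rho)}$ and $I=[t-\delta,t]$. Then $\mathcal G_{[s,t]}\subset\mathcal G_I$, and $Y=X^x_{t-\delta}$ is $\mathcal G_I$-measurable.

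Localization with $K=\operatorname{supp}\chi$ lets us replace $\Phi_I$ by the flow of $C_c^\infty$ fields, with an $L^1$ error $O(\delta^\infty)$. Under the hypotheses of Theorem 2 no replacement is needed. Now apply (10) with $\lambda=|\xi|$. For $k\ge\rho$,
$$
\lambda\delta^\rho=\Lambda^{1/2},\qquad\lambda\delta^k=\Lambda^{1/2}\delta^{k-\rho}\le\Lambda^{1-k/(2\rho)} .
$$
Since $k$ is arbitrary, (11) follows. ∎

## 6. Proofs of the main results

### 6.1. Smoothness of the finite-dimensional densities

Let $\chi_1,\dots,\chi_m\in C_c^\infty(U)$. We claim that, for each $j$,
$$
\mathbb E\prod_{l=1}^m\chi_l(X_{t_l})e^{i\xi_l\cdot X_{t_l}}=O(|\xi_j|^{-\infty}), \tag{12}
$$
uniformly in $x$ and in the other frequencies. Choosing $j$ with $|\xi_j|$ maximal and applying Fourier inversion then proves the first assertion of Theorem 1(a).

For $j=m$, condition on $\mathcal G_{[t_{m-1},t_m]}$ and use (11).

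Let $j<m$. Write $s=t_j$, $\chi=\chi_j$ and $\xi=\xi_j$, and assume that $\lambda=|\xi|$ is large. Choose $\widetilde\chi\in C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}\chi$, and an exponent $\rho$ valid on $\operatorname{supp}\widetilde\chi$. Put
$$
\delta=\lambda^{-1/(4\rho)}<t_{j+1}-s,\qquad I=[s,s+\delta].
$$
The product in (12) has the form
$$
B\,\chi(X_s)e^{i\xi\cdot X_s}F(X_{s+\delta}).
$$
Here $B$ is determined by the increments before $t_{j-1}$, and the random function $F$ by the increments after $s+\delta$. Both are bounded by deterministic constants. We will use no regularity of $F$.

By localization, on $\Omega_I$ the condition $\chi(X_s)\ne0$ implies $\widetilde\chi(X_{s+\delta})=1$. With an error $O(\lambda^{-\infty})$, we may therefore replace $F$ by $\widetilde\chi F_1$, where $F_1=F\mathbf 1_{\operatorname{supp}\widetilde\chi}$. Note that $|\widehat F_1|\le C$.

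Fix $\vartheta\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball, and split
$$
F_1=F_{\rm lo}+F_{\rm hi},\qquad\widehat F_{\rm lo}(\eta)=\vartheta(\eta/\sqrt\lambda)\,\widehat F_1(\eta).
$$
Since $F_1$ is bounded, $\|F_{\rm lo}\|_{C^k}\le C_k\lambda^{k/2}$ for all $k\ge0$.

*High frequencies.* Let $G(\eta)=\mathbb E[\widetilde\chi(X_{s+\delta})e^{i\eta\cdot X_{s+\delta}}\mid\mathcal G_I]$, computed with a regular conditional law. By (11),
$$
\mathbb E|G(\eta)|\le C_k(1+|\eta|\lambda^{-1/4})^{-k}.
$$
In particular, $G$ is almost surely integrable. The objects $B$, $X_s$ and $F_{\rm hi}$ are $\mathcal G_I$-measurable. Condition on $\mathcal G_I$ and apply Parseval's formula. For $k>d$, the contribution of $F_{\rm hi}$ is at most
$$
C\int_{|\eta|\ge\sqrt\lambda}\mathbb E|G(\eta)|\,d\eta\le C_k\lambda^{d/2-k/4}.
$$

*Low frequencies.* Put
$$
u(y)=\mathbf 1_{\Omega_I}\,\widetilde\chi(y)\,(\widetilde\chi F_{\rm lo})(\Phi_I(y)).
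$$
Up to $O(\lambda^{-\infty})$, the contribution of $F_{\rm lo}$ is $\mathbb E[B\chi(X_s)e^{i\xi\cdot X_s}u(X_s)]$.

The function $u$ is determined by the increments after $s$ and is supported in a fixed compact set. By localization and (Y2), $\|u\|_{C^k}\le C_k\lambda^{k/2}$. Hence $|\widehat u(\eta)|\le C_k(1+|\eta|/\sqrt\lambda)^{-k}$, with deterministic constants.

Write $u$ as a Fourier integral, condition on $\mathcal G_{[t_{j-1},s]}$, and use (11). For $k>d$, the contribution is at most
$$
C_k\int(1+|\eta|/\sqrt\lambda)^{-k}(1+|\xi+\eta|)^{-k}\,d\eta\le C_k\lambda^{-k/2}.
$$
The last inequality follows by splitting the integral at $|\eta|=\lambda/2$. This proves (12).

### 6.2. Smoothness in the starting point

Let $\chi\in C_c^\infty(U)$. We first show that
$$
\int\chi(x)e^{i\xi\cdot x}\,\mathbb Ef(\mathbf X^x)\,dx=O(|\xi|^{-\infty}), \tag{$*$}
$$
uniformly over Borel functions $f$ with $|f|\le1$.

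Let $\lambda=|\xi|$ be large and let $\rho$ be valid on $K=\operatorname{supp}\chi$. Put $\delta=\lambda^{-1/(2\rho)}<t_1$ and $I=[0,\delta]$. Then $f(\mathbf X^x)=F(\Phi_I(x))$, where $F$ is a $\mathcal G_I$-measurable random function with $|F|\le1$.

Take localized fields $\widetilde V_a$ for $K$. Let $\Psi$ be the inverse of their flow across $I$, and put $\ell=\log\det D\Psi$. By Liouville's formula, $(\Psi(y),\ell(y))$ is the image of $(y,0)$ under the inverse flow of the $C_b^\infty$ fields
$$
V_a^*(x,r)=\big(\widetilde V_a(x),\operatorname{div}\widetilde V_a(x)\big)\quad\text{on }\mathbb R^{d+1}.
$$
On $\Omega_I$, for large $\lambda$, (Y2) gives $|\Psi(y)-y|\le1$ and $|\ell(y)|\le1$ for all $y$.

Choose $\chi_0\in C_c^\infty(\mathbb R)$ with $\chi_0(r)=e^r$ on $[-1,1]$. On $\Omega_I$, a change of variables gives
$$
\int\chi(x)e^{i\xi\cdot x}F(\Phi_I(x))\,dx=\int_{\operatorname{dist}(y,K)\le1}\chi(\Psi(y))\,\chi_0(\ell(y))\,e^{i\xi\cdot\Psi(y)}F(y)\,dy .
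$$
Both sides are bounded by a constant on the whole probability space. Their expectations therefore differ by $O(\lambda^{-\infty})$.

The first $d$ components of $V^*_{[w]}$ are $\widetilde V_{[w]}$. So Proposition 8 applies on $\mathbb R^{d+1}$, with amplitude $\chi\otimes\chi_0$ and directions of the form $(\theta,0)$. Conditioning on $\mathcal G_I$ for each $y$, we bound the expectation of the right side by
$$
C_k\big(\lambda^{-k/2}+\lambda^{1-k/(2\rho)}\big).
$$
This proves $(*)$.

*Proof of Theorem 1(b).* Consider the real Borel functions $f$ with $|f|\le1$ for which $x\mapsto\chi(x)\mathbb Ef(\mathbf X^x)$ is continuous. By $(*)$, each resulting function of $x$ is smooth, with $C^k$ bounds independent of $f$. This class of $f$ is therefore closed under pointwise limits of sequences. It contains the continuous $f$ with $|f|\le 1$, by non-explosion, continuity of the flow and dominated convergence. Hence it contains all real Borel $f$ with $|f|\le1$, which proves (b).

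*End of the proof of Theorem 1(a).* Apply $(*)$ to $f(y)=\prod_l\chi_l(y_l)e^{i\xi_l\cdot y_l}$ and combine it with (12). The measure
$$
\chi(x)\prod_l\chi_l(y_l)\;dx\,\mathbb P(\mathbf X^x\in dy)
$$
then has a Fourier transform that decays rapidly in all variables. So $dx\,\mathbb P(\mathbf X^x\in dy)$ has a smooth density $\widetilde p$ on $U\times U^m$.

For $f\in C_c(U^m)$, the identity $\mathbb Ef(\mathbf X^x)=\int f(y)\widetilde p(x,y)\,dy$ holds for almost every $x\in U$. Both sides are continuous, so it holds for every $x\in U$. Thus $p=\widetilde p$ on $U\times U^m$. ∎

### 6.3. Proof of Theorem 1(c)

Let $0<s<t$, and let $\mu_s$ be a regular conditional law of $X_s$ given $\mathcal G_{[0,s]}$. By (11) and Fubini's theorem, for each $\chi\in C_c^\infty(U)$ the measure $\chi\mu_s$ almost surely has an integrable Fourier transform. Using countably many $\chi$, we conclude that $\mu_s|_U$ is almost surely absolutely continuous.

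Let $\mathcal N\subset\mathbb R^d$ be a Borel null set. The map $\Phi_{[s,t]}$ is a $\mathcal G_{[0,s]}$-measurable diffeomorphism between open sets, so $\Phi_{[s,t]}^{-1}(\mathcal N)$ is a null set. Therefore
$$
\mathbb P(X_t\in\mathcal N,\ X_s\in U)=\mathbb E\,\mu_s\big(U\cap\Phi_{[s,t]}^{-1}(\mathcal N)\big)=0 .
$$
Since $U$ is open and $x\in U$, we have $\mathbb P(X_s\in U)\to1$ as $s\downarrow0$. Hence $\mathbb P(X_t\in\mathcal N)=0$. ∎

### 6.4. Proof of Theorem 2

Corollary 9 with $\chi\equiv1$ and $s=0$ gives
$$
|\mathbb Ee^{i\xi\cdot X_t^x}|\le C_k\big(1+|\xi|(t\wedge1)^\rho\big)^{-k}.
$$
Fourier inversion yields (3).

Now run the argument of Section 6.1 with cutoffs that are arbitrary translates of fixed bump functions. No localization of the fields is needed, and the constants in (Y2) and (11) are uniform under translation. Thus every derivative of the density of $\mathbf X^x$ is bounded on $(\mathbb R^d)^m$.

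Split $[0,t_m]$ into at most $C(1+\|Z\|_{\gamma;[0,t_m]}^{1/\gamma})$ intervals, on each of which the rescaled driver has Hölder seminorm at most $1$. By (Y2), the solution moves by at most a constant on each interval. So $\mathbf X^x$ has all moments, and the integral of its density over the unit ball centred at $y$ is $O(|y|^{-\infty})$.

On that ball, interpolate between this $L^1$ bound and the uniform bounds on higher derivatives. It follows that every derivative of the density is $O(|y|^{-\infty})$. ∎

### 6.5. Proof of Proposition 3

Write $\mathcal Z=Z_t^{qe_1}$. Apply Lemma 4 to a single function $\psi e_1$, where $\psi\in C_c^\infty(0,t)$ is nonnegative and not identically zero. Given $Z'$, the variable $\mathcal Z$ is a polynomial of degree $q$ in the Gaussian variable $\zeta$. Its leading coefficient is the deterministic number $\int\psi^q>0$.

By (8), the set where this polynomial has modulus at most $r$ has measure at most $Cr^{1/q}$. Its complement in $[0,Cr^{1/q}+1]$ has measure at least $1$. Bounding the Gaussian density from below on that interval gives
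$$
\mathbb P(|\mathcal Z|>r)\ge c\,\exp(-Cr^{2/q}),\qquad r\ge1. \tag{13}
$$
The same lower bound, with other constants, holds for $\mathbb P(\mathcal Z>r)$. To see this, restrict to an event of positive probability on which the lower coefficients are bounded, and require $\zeta\ge Cr^{1/q}$. This justifies the remark on the Jacobian in Section 1.3.

By the chain rule, $X_t=2\arctan e^{\mathcal Z}\in(0,\pi)$. Consequently,
$$
\operatorname{dist}(X_t,\{0,\pi\})\le2e^{-|\mathcal Z|}.
$$
A density that is smooth on $\mathbb R$ and vanishes outside $[0,\pi]$ vanishes to infinite order at $0$ and $\pi$. This would give $\mathbb P(|\mathcal Z|>r)=O(e^{-kr})$ for every $k$, contradicting (13) when $q\ge2$.

A bounded density would give $\mathbb P(|\mathcal Z|>r)=O(e^{-r})$, contradicting (13) when $q\ge3$. ∎
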